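\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{defi}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}

\title{Geometric Disjointness and the Curvature of the Boundary:\\
A Communication Trichotomy for Two or More Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob each hold a geometric object, such as a box, a disk or a segment, and want to know whether the two objects are disjoint. For $n$-bit coordinates, $O(\log n)$ bits of randomized communication suffice for boxes, while a point and a half-plane require $\Omega(n)$ bits. Both families have constant VC dimension. We ask which feature of the geometry determines the cost, and whether other costs can occur.

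We answer both questions for every two-player problem described by a fixed system of polynomial inequalities, on inputs in general position. The complexity is $O(1)$, $\Theta(\log n)$ or $\Theta(n)$, and the case is determined by a local condition on the boundary between yes-instances and no-instances. We prove the same trichotomy for the sign of an arbitrary polynomial whose variables are shared among any fixed number of players. An $O(\log n)$-bit protocol exists if and only if the boundary is locally of the form $u_1(x_1)+\dots+u_k(x_k)=0$. Otherwise $n/16-O(1)$ bits are necessary. For example, three players holding one number each can test $xy+yz+zx>1$ with $O(\log n)$ bits, but need $\Omega(n)$ bits to test $z>x^2+xy+y^2$, although every two-party version of the latter problem is easy.
\end{abstract}

\section{Introduction}

Set disjointness is the standard example of a hard problem in Yao's model of communication~\cite{Yao79}. It can become much easier when the sets are known to have structure. H{\aa}stad and Wigderson~\cite{HW07} showed that sets of size $d$ need only $O(d)$ bits, however large the universe is. Bhattacharya, Chakraborty, Ghosh, Mishra and Paraashar~\cite{BCGMP} asked whether geometric simplicity, measured by the Vapnik--Chervonenkis (VC) dimension, has the same effect. Their lower bounds for unions of intervals and unions of lines show that it does not. In this work we determine which geometric problems of constant description complexity do have efficient protocols.

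Let us first fix the model. There are $k\ge2$ players, and player $i$ sees only her own input $x_i\in\R^{d_i}$. The players share random coins, write on a common blackboard, and must answer correctly with probability at least $2/3$. The cost is the number of bits written in the worst case.

A few arithmetic problems are well understood in this model. Comparing two $n$-bit numbers, the Greater-Than problem, costs $\Theta(\log n)$, and so does finding the sign of a sum of $k$ numbers~\cite{Nisan93,Viola15,BW16}. Hatami, Hosseini and Lovett~\cite{HHL} and Ahmed, Cheung, Hatami and Sareen~\cite{ACHS} found problems of sign-rank three with cost $\Theta(n)$, including the half-plane test $y\ge ax+b$. G\"o\"os, Harms, Richter and Sofronova~\cite{GHRS} recently proved that the integer equation $y=ax+b$ costs $\Theta(\log n)$. Harms and Zamaraev~\cite{HZ24} studied when matrices of small sign-rank and unit disk graphs have constant cost.

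We consider two general problems. A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities with real coefficients.

\begin{problem}[{\sc Geometric Disj}]\label{prob:disj}
Fix two semialgebraic families of objects $(A_x)$ and $(B_y)$. Alice has $x$, Bob has $y$, and they must decide whether $A_x\cap B_y=\emptyset$.
\end{problem}

\begin{problem}[{\sc Polynomial Sign}]\label{prob:sign}
Fix a real polynomial $p$. The players must decide whether $p(x_1,\dots,x_k)>0$.
\end{problem}

In both problems the yes-instances form a semialgebraic set $S\subseteq\R^D$, where $D=\sum_i d_i$. We write $R_n(S)$ for the cost of deciding whether $x\in S$ under the \emph{general position} promise
\[
\|x\|_\infty\le2^n\qquad\text{and}\qquad \operatorname{dist}_\infty(x,\partial S)\ge2^{-n}.
\]
Broadcasting rounded inputs gives $R_n(S)=O(n)$. When $k=2$ we also measure the cost in terms of the number of objects. Let $R(S;N)$ be the largest cost of the restriction of $S$ to $X\times Y$, over all sets $X,Y$ of $N$ points with $(X\times Y)\cap\partial S=\emptyset$. Throughout, $S$ is fixed and implied constants may depend on it.

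\begin{defi}\label{def:add}
A point $z\in\partial S$ is \emph{regular} if the following hold in a neighbourhood of $z$. The boundary is an analytic hypersurface $\{\rho=0\}$ with $d\rho\ne0$. The set $S$ contains one side of it and misses the other. Each partial gradient $\nabla_{x_i}\rho$ vanishes either everywhere or nowhere on the hypersurface; in the second case player $i$ is \emph{active}.

The boundary is \emph{additive at $z$} if, near $z$, it is given by
\[
u_1(x_1)+\dots+u_k(x_k)=0
\]
for analytic functions $u_i$ with $\sum_i du_i\neq0$. The set $S$ is \emph{additive} if this holds at every regular point. It is \emph{decoupled} if every regular point has exactly one active player.
\end{defi}

Decoupled sets are additive. Additivity can be checked by differentiation, as the proof of Claim~\ref{cl:normal} shows. Our main results say that these local conditions determine the communication complexity.

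\begin{theo}\label{thm:two}
Let $k=2$ and let $S$ be any semialgebraic set.
\begin{enumerate}
\item If $S$ is decoupled, then $R_n(S)=O(1)$ and $R(S;N)=O(1)$.
\item If $S$ is additive but not decoupled, then $R_n(S)=\Theta(\log n)$ and $R(S;N)=\Theta(\log\log N)$.
\item If $S$ is not additive, then $R_n(S)=\Theta(n)$ and $R(S;N)=\Theta(\log N)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:many}
Let $k\ge2$, let $p$ be any real polynomial, and let $S=\{p>0\}$. Then $R_n(S)$ is $O(1)$ if $S$ is decoupled, $\Theta(\log n)$ if $S$ is additive but not decoupled, and $\Theta(n)$ if $S$ is not additive.
\end{theo}

Thus no such problem has complexity $\Theta(\sqrt n)$ or $\Theta(\log^2n)$. The following consequences are derived in Appendix~\ref{app:cor}.

\begin{coro}\label{cor:main}
\begin{enumerate}
\item Let $p$ have integer coefficients, and let the input coordinates range over $2^{-n}\Z\cap[-2^n,2^n]$, with no promise. Deciding $p>0$ costs $O(\log n)$ if $\{p>0\}$ is additive, and $\Theta(n)$ otherwise.
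\item Let $K$ be a semialgebraic convex body. Disjointness of translates of $K$ has $R(S;N)=\Theta(\log\log N)$ if $K$ is a polytope, and $R(S;N)=\Theta(\log N)$ otherwise. In particular, unit disks are maximally hard. So are segments in the plane.
\item For three players with one number each, $xy+yz+zx>1$ costs $\Theta(\log n)$ and $z>x^2+xy+y^2$ costs $\Theta(n)$. The second problem costs $O(\log n)$ whenever two of the players are merged.
\end{enumerate}
\end{coro}

Table~\ref{tab} places these results next to the earlier bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Predicate & Randomized complexity\\
\hline\hline
Previously known & $x_1+\dots+x_k>0$ & $\Theta(\log n)$ \cite{Nisan93,Viola15,BW16}\\
 & $y\ge ax+b$, two players & $\Theta(n)$ \cite{HHL,ACHS}\\
\hline
This paper & any semialgebraic set, two players & $O(1)$, $\Theta(\log n)$ or $\Theta(n)$\\
 & any polynomial sign, $k$ players & $O(1)$, $\Theta(\log n)$ or $\Theta(n)$\\
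\hline
\end{tabular}
\caption{Complexity at $n$ bits of precision. In the last two rows, Definition~\ref{def:add} determines which case occurs.}
\label{tab}
\end{table}

Several of the ingredients come from earlier work. Our two-player hard instance is a continuous version of the half-plane problem of~\cite{HHL,ACHS}. Mixed second derivatives have been used to bound the number of \emph{real-valued} messages by Abelson~\cite{Abelson}, Grigoriev~\cite{Grigoriev} and Blanc et al.~\cite{BDHLM}. The three-player obstruction is the Blaschke curvature of a web~\cite{BB38}, and we exploit it by the Cauchy--Schwarz method for trilinear oscillatory integrals~\cite{CLTT,Christ}. The local separation of variables is classical; compare Leontief~\cite{Leontief}. Additive hypersurfaces are also the exceptional case in the theorems of Elekes--R\'onyai and Elekes--Szab\'o~\cite{ER,ES}, and Basit et al.~\cite{BCSTT} proved a related linear versus nonlinear dichotomy for Zarankiewicz's problem. An exponential gap between three-player complexity and all two-party partitions was first shown by Draisma, Kushilevitz and Weinreb~\cite{DKW}.

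\subsection*{Notations}

We write $[m]=\{1,\dots,m\}$, and $\bd$ denotes topological boundary. A \emph{Nash} function is one that is both analytic and semialgebraic. A \emph{wall} is a set $\{x:x_i\in E\}$, where $E\subset\R^{d_i}$ is closed, nowhere dense and semialgebraic. The standard facts (F1)--(F5) that we use are stated in Appendix~\ref{app:facts}.

For a semialgebraic subset $S$ of a Nash manifold, the \emph{essential boundary} $\partial^*S$ is the set of points that have no neighbourhood on which $\ind_S$ is almost everywhere (a.e.) constant. It is closed and semialgebraic, and $\ind_S$ is a.e.\ constant on any connected open set that avoids it. For $S\subseteq\R^D$, stratification shows that all points of $\partial^*S$ are regular outside a closed semialgebraic set of dimension at most $D-2$.

\begin{obs}\label{obs:pure}
If $\partial^*S\subseteq C\cup E$, where $C$ is closed and $E$ is semialgebraic of codimension at least two, then $\partial^*S\subseteq C$.
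\end{obs}

Indeed, a small ball avoiding $C$ stays connected when $\overline E$ is removed, so $\ind_S$ is a.e.\ constant on it.

If $\operatorname{dist}_\infty(x,\partial^*S)\ge2^{-n}$, then $\ind_S$ is a.e.\ constant on the cube of radius $2^{-n}$ around $x$. We call this constant the \emph{generic value} of $S$ at $x$. Our protocols compute the generic value, which equals $\ind_S(x)$ under the promise.

\section{Lower bounds (Theorems~\ref{thm:two} and~\ref{thm:many})}\label{sec:lower}

The lower bounds hold for all semialgebraic sets and any number of players.

\begin{theo}\label{thm:lower}
If $S$ is not additive, then $R_n(S)\ge n/16-O(1)$. If $S$ is not decoupled, then $R_n(S)=\Omega(\log n)$.
\end{theo}

\begin{rem}
This also gives the lower bounds on $R(S;N)$. Take the grid of spacing $2^{-n-2}$ and radius $2^{n+1}$ in each player's space. Perturb its $2^{O(n)}$ points slightly so that no pair lies on $\partial S$. A protocol for the resulting matrix solves the promise problem by rounding, so $R_n(S)\le R(S;2^{O(n)})$.
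\end{rem}

We describe two hard instances in Section~\ref{sec:hard}. In Section~\ref{sec:normal} we show that every non-additive boundary resembles one of them at small scales, and in Section~\ref{sec:red} we give the reduction.

\subsection{The hard instances}\label{sec:hard}

Each instance has $\ell\in\{2,3\}$ players and a polynomial $P(\alpha,\beta)$. Player 1 holds $(\alpha,r_1)$ and player 2 holds $(\beta,r_2)$.

\paragraph{The bilinear instance:} Here $\ell=2$ and $P=\kappa\alpha\beta$ with $\kappa\ne0$.

\paragraph{The cubic instance:} Here $\ell=3$, player 3 holds $(\alpha+\beta,r_3)$, and $P$ is a cubic form with
\[
\kappa:=\partial_\alpha\partial_\beta(\partial_\alpha-\partial_\beta)P\ne0.
\]

For $|w|\le1$, define a distribution $\mu_w$ as follows. The numbers $\alpha,\beta,r_1,\dots,r_{\ell-1}$ are independent and uniform in $[0,1]$, and $r_\ell$ is determined by
\[
r_1+\dots+r_\ell+P(\alpha,\beta)=w.
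\]
All coordinates are bounded by a constant $L$ depending only on $P$.

\begin{cl}\label{cl:disc}
For $0<\eta\le1$ and every measurable product set $B=B_1\times\dots\times B_\ell$,
\[
|\mu_\eta(B)-\mu_{-\eta}(B)|=O(\eta^{1/4}).
\]
\end{cl}

\begin{proof}
Let $f_i(\gamma,r)$ be the indicator of $B_i$. Set it to zero unless $\gamma\in[0,1]$ (for $i=1,2$) or $\gamma\in[0,2]$ (for $i=3$), and unless $r\in[0,1]$ (for $i<\ell$) or $r\in[-L,L]$ (for $i=\ell$). Put $F_i^\theta(\gamma)=\int f_i(\gamma,r)e^{-\mathrm{i}\theta r}dr$. Then $\|F_i^\theta\|_\infty=O(1)$, and Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\R\|F_i^\theta\|_2^2\,d\theta=O(1).
\end{equation}
Conditioned on $\alpha$ and $\beta$, the probability of $B$ is the convolution of the $f_i$ in the variable $r$, evaluated at $w-P(\alpha,\beta)$. This convolution is continuous and has an integrable Fourier transform. Therefore
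\[
\mu_w(B)=\frac1{2\pi}\int_\R e^{\mathrm{i}\theta w}\,T(\theta)\,d\theta,\qquad
T(\theta)=\iint e^{-\mathrm{i}\theta P(\alpha,\beta)}F_1^\theta(\alpha)F_2^\theta(\beta)F_3^\theta(\alpha+\beta)\,d\alpha\,d\beta,
\]
where the last factor is omitted if $\ell=2$. Since $|\sin t|\le|t|^\varepsilon$ for $0<\varepsilon\le1$, it suffices to show that $\int|\theta|^\varepsilon|T(\theta)|\,d\theta=O(1)$ for some $\varepsilon\in[1/4,1]$. We use the following form of Plancherel's theorem:
\begin{equation}\label{eq:bil}
\Big|\iint e^{\mathrm{i}\lambda\alpha\beta}f(\alpha)g(\beta)\,d\alpha\,d\beta\Big|\le\sqrt{2\pi/|\lambda|}\;\|f\|_2\|g\|_2.
\end{equation}
For $\ell=2$, inequalities \eqref{eq:bil} and \eqref{eq:planch} give the required bound with $\varepsilon=1/2$.

For $\ell=3$, apply Cauchy--Schwarz in the variable $\alpha+\beta$. Dropping the superscripts $\theta$, we get
\[
|T(\theta)|^2\le\|F_3\|_2^2\int_{-1}^1\Big|\iint e^{-\mathrm{i}\theta(P(\alpha+s,\beta-s)-P(\alpha,\beta))}
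F_1(\alpha+s)\overline{F_1(\alpha)}\,F_2(\beta-s)\overline{F_2(\beta)}\,d\alpha\,d\beta\Big|\,ds.
\]
The difference $P(\alpha+s,\beta-s)-P(\alpha,\beta)$ equals $\kappa s\alpha\beta$ plus a function of $(\alpha,s)$ plus a function of $(\beta,s)$. By \eqref{eq:bil} and the bound on $\|F_i\|_\infty$, the inner integral is $O(|\theta s|^{-1/2}\|F_1\|_2\|F_2\|_2)$. Hence
\[
|\theta|^{1/4}|T(\theta)|=O\big(\|F_3^\theta\|_2\,\|F_1^\theta\|_2^{1/2}\,\|F_2^\theta\|_2^{1/2}\big).
\]
H\"older's inequality with exponents $2,4,4$ and \eqref{eq:planch} give the bound with $\varepsilon=1/4$.
\end{proof}

\subsection{Normal forms at a non-additive point}\label{sec:normal}

\begin{cl}\label{cl:normal}
Suppose that $\partial S$ is not additive at a regular point $z$. Then the inputs can be restricted to an analytic family, centred at a regular point near $z$, on which $S$ is one side of the zero set of a function $\Phi$ of one of the following two kinds.
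\begin{itemize}
\item[(I)] The players form two groups, which control the parameters $(r,a)$ and $(t,b)$ respectively, and
\[
\Phi=r-t+\kappa ab+O(|rb|+|a^2b|+|ab^2|),\qquad\kappa\ne0.
\]
\item[(II)] Exactly three players are active. They control $s_1,s_2,s_3$ respectively, and
\[
\Phi=s_1+s_2-s_3+P(s_1,s_2)+O(s_1^4+s_2^4),
\]
where $P$ is as in the cubic instance.
\end{itemize}
In both cases, for small parameters, the input is at distance $\Omega(|\Phi|)$ from $\partial S$.
\end{cl}

\begin{proof}
We work in a small neighbourhood of $z$ and shrink it as needed. The boundary does not depend on the inactive players, so we fix their inputs. Let $1,\dots,m$ be the active players. Non-additivity forces $m\ge2$. Write the boundary as $t=F(x,y)$, where $x=(x_1,\dots,x_{m-1})$ and $x_m=(y,t)$. Every $\nabla_{x_i}F$ is nonzero.

\emph{A curved partition.} Suppose that for some nonempty $J\subseteq[m-1]$, the direction of $\nabla_{x_J}F$ depends on the other arguments of $F$. Then at some point there are directions $\xi$ in the variables $x_J$ and $e$ in the other arguments with $\partial_\xi F=0$ and $\kappa:=\partial_e\partial_\xi F\ne0$. Translate so that this point is the origin and $F(0)=0$.

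The players outside $J$ control $t$, and move along $e$ with parameter $b$. The group $J$ moves on a surface with coordinates $(r,a)$, chosen so that $F(r,a,0)=r$ and $\partial_a=\xi$ at the origin. The function $F(r,a,b)-F(0,0,b)-r$ vanishes when $b=0$ and when $r=a=0$. Its $ab$ coefficient is $\kappa$. Replacing $t$ by $t-F(0,0,b)$ gives (I).

\emph{Reduction to one parameter per player.} From now on assume that no such $J$ exists. Fix $y_0$ and put $\varphi=F(\cdot,y_0)$. Taking $J=[m-1]$ shows that $F(x,y)$ is a function of $\varphi(x)$ and $y$. Solving for $\varphi$, the boundary becomes $\varphi(x)=s_m(x_m)$ with $ds_m\ne0$. If $m=2$ this is additive, so $m\ge3$.

Let $s_i(x_i)$ be $\varphi$ with its other arguments frozen. Taking $J=\{i\}$ shows that $\nabla_{x_i}\varphi$ is parallel to $\nabla s_i$. So $\varphi=\psi(s_1,\dots,s_{m-1})$, and all partial derivatives $\psi_i$ are nonzero. Taking $J=\{i,j\}$ shows that $\psi_i/\psi_j$ depends only on $s_i$ and $s_j$.

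Put $A_i=\log|\psi_i/\psi_1|$ for $2\le i<m$. Suppose that $\partial_1\partial_iA_i\equiv0$ for all $i$. Then $A_i=a_i(s_i)-b_i(s_1)$. Since $A_i-A_j$ does not depend on $s_1$, we may take all the $b_i$ equal to one function $b$. Choose $u_1'=e^{b}$ and $u_i'=\pm e^{a_i}$, with the sign of $\psi_i/\psi_1$. The gradients of $\psi$ and $\sum_{i<m}u_i$ are then parallel. Hence $\psi=h(\sum_{i<m}u_i)$ with $h'\ne0$, and the boundary is additive, a contradiction.

If $m\ge4$, choose $l\in[m-1]\setminus\{1,i\}$ and write $A_i=\log|\psi_i/\psi_l|+A_l$. The first term does not depend on $s_1$ and the second does not depend on $s_i$. Thus $\partial_1\partial_iA_i\equiv0$, which we have excluded. So $m=3$, and at some point
\begin{equation}\label{eq:curv}
\partial_1\partial_2\log|\psi_1/\psi_2|\ne0.
\end{equation}

\emph{A curved web.} Condition \eqref{eq:curv} is preserved when $s_1,s_2,s_3$ are reparametrized separately. Move the point to the origin and use $\psi(\cdot,0)$ and $\psi(0,\cdot)$ as the first two coordinates. Then $\psi=s_1+s_2+cs_1s_2+O(|s|^3)$. Applying $s\mapsto s-cs^2/2$ to all three coordinates removes the quadratic term. We obtain $\psi=s_1+s_2+P(s_1,s_2)+O(|s|^4)$ for a cubic form $P$. At the origin, the left side of \eqref{eq:curv} is now $\partial_1\partial_2(\partial_1-\partial_2)P$. Letting player $i$ move on a curve parametrized by $s_i$ gives (II).

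In each case $\Phi$ is the restriction of a Lipschitz function that vanishes on $\partial S$ near the base point. This proves the last assertion.
\end{proof}

\subsection{Reduction from the hard instances: proof of Theorem~\ref{thm:lower}}\label{sec:red}

Suppose that $S$ is not additive, and take a protocol $\mathcal P$ of cost $c$ for precision $n$. Let $\delta=C_1 2^{-n/4}$ and $\eta=C_2\delta$, where $C_1,C_2$ are large constants. We distinguish $\mu_\eta$ from $\mu_{-\eta}$ as follows.

\begin{description}
\item[Step-1] In case (I), the two players of the bilinear instance simulate the two groups. They set
\[
a=\delta\alpha,\quad r=\delta^2r_1,\qquad b=\delta\beta,\quad t=-\delta^2r_2.
\]
In case (II), the three players of the cubic instance set
\[
s_1=\delta\alpha+\delta^3r_1,\qquad s_2=\delta\beta+\delta^3r_2,\qquad s_3=\delta(\alpha+\beta)-\delta^3r_3.
\]
\item[Step-2] They round the resulting inputs to multiples of $2^{-n}$ and run $\mathcal P$.
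\end{description}

Under $\mu_w$ we have $\Phi=\delta^\ell(w+O(\delta))$. For $w=\pm\eta$ and suitable $C_2$, the value $\Phi$ has the sign of $w$, and $|\Phi|\ge\delta^4$. For suitable $C_1$, the rounded input therefore satisfies the promise and lies on the same side of $\partial S$.

For some fixing of the coins, the acceptance probabilities under $\mu_\eta$ and $\mu_{-\eta}$ differ by at least $1/3$. The accepted inputs form at most $2^{c+1}$ disjoint product sets, which are measurable because of the rounding. Claim~\ref{cl:disc} gives $1/3\le2^c\cdot O(\eta^{1/4})$, that is, $c\ge n/16-O(1)$.

Now suppose that some regular point has two active players. Let each of them move along a line transverse to $\partial S$, and fix all other inputs. After reparametrizing, the boundary is $s_1=s_2$. Taking $s_1$ and $s_2$ to be small even and odd multiples of $C2^{-n}$ embeds Greater-Than on $n-O(1)$ bits. This costs $\Omega(\log n)$ by Proposition~\ref{pro:sum} below. \qed

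\section{Protocols for two players (Theorem~\ref{thm:two})}\label{sec:two}

All our protocols call the following result as a subroutine.

\begin{pro}[Viola~\cite{Viola15}; see also \cite{Nisan93,BW16}]\label{pro:sum}
For fixed $k\ge2$, deciding whether the sum of $k$ privately held $m$-bit integers exceeds a given threshold has randomized complexity $\Theta(\log m)$.
\end{pro}

The decoupled case is short, for any $k$. The regular points at which only player $i$ is active project to a nowhere dense subset of $\R^{d_i}$, so they lie in a wall. By Observation~\ref{obs:pure}, $\partial^*S$ lies in finitely many walls. These divide each player's space into finitely many connected open pieces, and $\ind_S$ is a.e.\ constant on each product of pieces. Each player names a piece whose closure contains her input. This costs $O(1)$ bits.

For additive sets we must pass from a local condition to a global protocol. The rest of this section proves the following result.

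\begin{theo}\label{thm:struct2}
Let $k=2$. Suppose that, outside a semialgebraic set of dimension at most $D-2$, every point of $\partial^*S$ is regular and additive. Then $S$ agrees a.e.\ with a Boolean combination of finitely many comparisons $u(x)>v(y)$, where $u$ and $v$ are semialgebraic.
\end{theo}

\begin{rem}\label{rem:two}
This completes Theorem~\ref{thm:two}. Given $N$ inputs for each player, perturb them slightly so that all pairs avoid $\partial S$ and the exceptional set. Each comparison then depends only on the ranks of two values in a public list of $2N$ numbers. So it costs $O(\log\log N)$ bits. Applied to a grid with $N=2^{O(n)}$, this computes the generic value at precision $n$ with $O(\log n)$ bits.
\end{rem}

A condition on one player's input is a comparison with a constant, so we may use such conditions freely.

\subsection{Covering the boundary by finitely many equations}

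\begin{cl}\label{cl:cover}
Under the hypothesis of Theorem~\ref{thm:struct2}, there are finitely many semialgebraic functions $u_\sigma,v_\sigma$ such that $\partial^*S$ lies in the union of finitely many walls and the sets $\bd\{u_\sigma(x)=v_\sigma(y)\}$.
\end{cl}

\begin{proof}
By Observation~\ref{obs:pure}, we may discard sets of dimension at most $D-2$. Regular points with one active player lie in walls. So it remains to cover a semialgebraic hypersurface $M_0$ that is locally of the form $u(x)=v(y)$ with $du,dv\ne0$.

Let $q\ne0$ be a polynomial vanishing on $M_0$. Discard the wall on which $q(\cdot,y)\equiv0$. For $z=(x,y)\in M_0$, let $V(z)$ be the space of polynomials of degree at most $\deg q$ in Alice's variables that vanish near $x$ on the fibre $\{x':(x',y)\in M_0\}$. This space is nonzero and depends semialgebraically on $z$.

In a small chart the fibre is a connected analytic level set of $u$. Hence $V(z)$ depends locally only on the value $u(x)=v(y)$. It is not constant on any open subset of $M_0$, since otherwise a nonzero polynomial would vanish on an open set of points $x$.

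Represent $V(z)$ by its orthogonal projection matrix. Up to a set of smaller dimension, $M_0$ splits into finitely many open pieces $M$, on each of which some matrix entry $\theta$ is Nash with nowhere vanishing differential. The function $\theta$ is locally constant on the fibres of both projections of $M$. These fibres have boundedly many components, so $\theta$ takes boundedly many values on each.

List the values on the fibre over $x$ as $u_1(x)<u_2(x)<\cdots$, padding the list semialgebraically to a fixed length. Define $v_1(y)<v_2(y)<\cdots$ in the same way. All these functions are Nash off some walls. Near a point of $M$ off those walls, continuity gives $\theta=u_a(x)=v_b(y)$ on $M$ for fixed $a,b$. Since $d\theta\ne0$, we have $du_a\ne0$. So the point lies in $\bd\{u_a=v_b\}$.
\end{proof}

\subsection{Removing the equations one at a time}

Knowing the boundary does not immediately identify $S$, since a region cut out by several comparisons may be disconnected. We deal with this by an induction over fibre products. Theorem~\ref{thm:struct2} follows from Claim~\ref{cl:cover} and the case $e=0$ of the next claim.

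\begin{cl}
Let $X\subseteq\R^{d_1}$ and $Y\subseteq\R^{d_2}$ be open semialgebraic sets. Let $\pi:X\to\R^e$ and $\pi':Y\to\R^e$ be Nash submersions, and put
\[
W=\{(x,y):\pi(x)=\pi'(y)\},\qquad H_\sigma=\{(x,y)\in W:u_\sigma(x)=v_\sigma(y)\}\quad(\sigma\in[m]),
\]
where $u_\sigma,v_\sigma$ are semialgebraic. Let $S\subseteq W$ be semialgebraic. Suppose that $\partial^*S$ lies in the union of finitely many walls and the sets $\bd H_\sigma$, all boundaries being taken in $W$. Then $S$ agrees a.e.\ on $W$ with a Boolean combination of the comparisons $u_\sigma>v_\sigma$, semialgebraic conditions on $x$, and semialgebraic conditions on $y$.
\end{cl}

\begin{proof}
We use induction on $m$, for all $e$ at once. The projections of $W$ to $X$ and $Y$ are submersions, so walls are null in $W$. We may therefore delete walls, split $X$ and $Y$ into finitely many open pieces, and treat each pair of pieces separately.

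In this way we may assume that no walls occur in the hypothesis, that all $u_\sigma,v_\sigma$ are Nash, and, if $m\ge1$, that $(\pi,u_m)$ and $(\pi',v_m)$ have constant rank. By (F2) we may also assume that $\pi$ and $\pi'$ are trivial, with connected fibres, over one open cell. Then $W$ is connected, which settles the case $m=0$.

Let $m\ge1$. If $(\pi,u_m)$ has rank $e$, then $u_m$ is a function of $\pi$. On $W$, the equation $u_m=v_m$ is then a condition on $y$ alone. So $\bd H_m$ lies in a wall, and induction applies. The same holds with the players exchanged.

Otherwise both maps are submersions. Then $H=H_m$ is a smooth hypersurface in $W$, and is itself a fibre product over $\R^{e+1}$. By analyticity, each $H_\sigma$ is either all of $W$ or nowhere dense. Let $C$ be the union of the nowhere dense $H_\sigma$ with $\sigma<m$. Thus $\partial^*S\subseteq C\cup H$.

Put $J=\partial^*S\setminus C\subseteq H$. Near a point of $H\setminus C$, the function $\ind_S$ is a.e.\ constant on each side of $H$, and $J$ records whether the two constants differ. So $\ind_J$ is locally constant on $H\setminus C$, and it vanishes on $H\cap C$. The essential boundary of $J$ in $H$ therefore lies in the union of the boundaries, in $H$, of the sets $H_\sigma\cap H$ with $\sigma<m$. By induction, $J$ agrees a.e.\ on $H$ with a Boolean combination $J'\subseteq X\times Y$ that uses only the first $m-1$ comparisons and one-player conditions.

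Consider the symmetric difference
\[
S'=S\,\triangle\,\big(W\cap J'\cap\{u_m>v_m\}\big).
\]
Let $C'$ be the union of $C$ and walls containing the boundaries of the one-player conditions in $J'$. Since $\ind_{J'}$ is locally constant on $W\setminus C'$, we have $\partial^*S'\subseteq C'\cup H$. At a point of $H\setminus C'$ where $J$ and $J'$ agree, the two jumps across $H$ cancel. The set where they disagree has codimension at least two in $W$. Observation~\ref{obs:pure} gives $\partial^*S'\subseteq C'$. Induction now applies to $S'$, and this gives the claim for $S$.
\end{proof}

\section{Protocols for many players (Theorem~\ref{thm:many})}\label{sec:many}

We treat one irreducible factor at a time. Write $Z(q)$ for the real zero set of $q$.

\begin{theo}\label{thm:struct3}
Let $k\ge3$ and let $q$ be a nonzero polynomial. Suppose that $E\subseteq Z(q)$ is closed and semialgebraic of dimension at most $D-2$. Suppose that at each point of $Z^\circ=Z(q)\setminus E$, all $\nabla_{x_i}q$ are nonzero and $Z(q)$ is additive. Then the generic value of $\{q>0\}$ at precision $n$ can be computed with $O(\log n)$ bits.
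\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:many} from Theorem~\ref{thm:struct3}]
Only the upper bound for additive $S=\{p>0\}$ remains, and we may assume $p\neq0$. Up to a fixed sign, the sign of $p$ is a.e.\ the product of the signs of its irreducible factors of odd multiplicity. Let $q$ be such a factor.

Coprime polynomials have common zeros of codimension at least two. So outside a set of that codimension, at each point of $Z(q)$ no other factor vanishes, and $\nabla_{x_i}q\ne0$ for every player on whom $q$ depends. Such points are regular for $S$, and hence additive. By Observation~\ref{obs:pure}, $\partial^*\{q>0\}\subseteq\partial^*S$. It therefore suffices to compute the generic value of each $\{q>0\}$.

Fix the inputs of the players absent from $q$ at values for which $q$ remains coprime to the product of the other factors. In the remaining variables, $Z(q)$ is additive outside a closed set of codimension at least two. If $q$ involves one player, she announces the answer. If it involves two, we use Theorem~\ref{thm:struct2} and Remark~\ref{rem:two}. Otherwise we use Theorem~\ref{thm:struct3}.
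\end{proof}

We now prove Theorem~\ref{thm:struct3}. The functions $u_i$ may be transcendental, as the arctangents in Corollary~\ref{cor:main}(3) show. Their differentials, however, are algebraic, and this leaves only finitely many possibilities.

\subsection{Finitely many additive equations}

A \emph{structure} at $z\in Z^\circ$ is a tuple $\omega=(\omega_1,\dots,\omega_k)$ of closed analytic one-forms with the following properties: $\omega_i$ is defined and nonzero near $z_i$, and $\sum_i\omega_i$ restricts to zero on $Z^\circ$ near $z$. Thus
\begin{equation}\label{eq:mu}
\omega_i(x_i)=\mu(x)\,\nabla_{x_i}q(x)\qquad(x\in Z^\circ\text{ near }z)
\end{equation}
for a nonvanishing function $\mu$ that does not depend on $i$. By additivity, $(du_1,\dots,du_k)$ is a structure at $z$.

\begin{cl}\label{cl:rigid}
A structure at $z$ is unique up to a constant factor, and its coefficients are Nash.
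\end{cl}

\begin{proof}
If $\omega$ and $\omega'$ are structures, then \eqref{eq:mu} gives $\omega_i'(x_i)=\lambda(x)\omega_i(x_i)$ on $Z^\circ$ for all $i$. So $\lambda$ is a function of $x_1$ alone, and also of $x_2$ alone. As $\nabla_{x_3}q\ne0$, the pair $(x_1,x_2)$ ranges over an open set. Hence $\lambda$ is constant.

Given $i$, choose two other players $j$ and $l$. Choose a coordinate $t$ of player $l$ with $\partial_tq(z)\ne0$, and freeze all variables except $x_i$ and $t$. On this slice of $Z^\circ$, the coordinate $t$ is a Nash function of $x_i$. The left side of \eqref{eq:mu} for player $j$ is constant on the slice, so $\mu$ is Nash in $x_i$. Equation \eqref{eq:mu} for player $i$ then shows that $\omega_i$ is Nash.
\end{proof}

\begin{cl}\label{cl:finite}
Each $\R^{d_i}$ contains finitely many disjoint open cells, Nash diffeomorphic to $\R^{d_i}$, whose union is dense, such that the following holds. For each product $Q=\prod_iQ_i$ of cells there is a finite set $\mathcal A_Q$ of tuples of closed, nowhere vanishing Nash forms on the $Q_i$. At each $z\in Z^\circ\cap Q$, exactly one member of $\mathcal A_Q$ is a structure. Each coefficient of these forms is either identically zero or nowhere zero.
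\end{cl}

\begin{proof}
Choose a structure at one point of each of the finitely many components of $Z^\circ$. By Claim~\ref{cl:rigid}, its coefficients satisfy nonzero polynomial equations. By uniqueness, it continues along any path in its component: we rescale local structures so that they agree on consecutive overlaps. The polynomial equations persist under this analytic continuation.

Hence there are nonzero polynomials $P_i(x_i,\tau)$ with the following property. Every point of $Z^\circ$ has a structure in which each coefficient of $\omega_i$ is a root $\tau$ of $P_i$. We may assume that $\tau$ divides $P_i$.

Apply (F1) to $P_i$. Over each cell, the real roots are finitely many Nash functions with disjoint graphs, and one of them is zero. A continuous local root agrees locally with one of these. So at a point of $Z^\circ\cap Q$, the chosen structure extends to one of finitely many tuples of Nash forms on the $Q_i$. The extensions are closed by analyticity. Each coefficient is identically zero or nowhere zero, so the forms vanish nowhere.

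Keep one tuple from each class under constant rescaling. By Claim~\ref{cl:rigid} and analyticity, no two of the retained tuples are structures at the same point.
\end{proof}

\subsection{A parity formula for the sign}

Fix $Q$ and $\omega\in\mathcal A_Q$. The cells are simply connected, so we can choose $u_i:Q_i\to\R$ with $du_i=\omega_i$. Put $U_\omega=\sum_iu_i$. Let $Z_\omega$ be the set of points of $Z^\circ\cap Q$ at which $\omega$ is a structure.

The sets $Z_\omega$ are open in $Z^\circ\cap Q$ and partition it. So each is a finite union of connected components of $Z^\circ\cap Q$. Since $U_\omega$ is locally constant on $Z_\omega$, it takes finitely many values there.

By (F4), all the $u_i$ are definable in one o-minimal structure. By (F2), deleting finitely many level sets of $u_i$ splits $Q_i$ into finitely many open \emph{subcells}. On each subcell, $u_i$ is a trivial map onto an interval, with connected fibres. If $Q'$ is a product of subcells for $\omega$, then any nonempty level set
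\[
H=\{x\in Q':U_\omega(x)=c\}
\]
is a connected analytic hypersurface. Indeed, it is homeomorphic to the product of the fibres with a convex set $\{t\in\prod_iI_i:\sum_it_i=c\}$, where the $I_i$ are intervals.

Call $H$ a \emph{sheet} if it meets $Z_\omega$, and write $Q_H,U_H,c_H$ for its data. There are finitely many sheets in all.

Finally, delete from $\R^{d_i}$ the complement of the cells and all the level sets deleted above, for all $Q$ and $\omega$. What is deleted is closed and null. By o-minimality, the remainder has finitely many connected components, which we call the \emph{pieces} of player $i$.

\begin{cl}\label{cl:parity}
For every product $\Omega$ of pieces there is a bit $b_\Omega$ such that, on $\Omega\setminus Z(q)$,
\[
\ind[q(x)>0]=b_\Omega\oplus\bigoplus_{H:\ \Omega\subseteq Q_H}\ind[U_H(x)>c_H].
\]
\end{cl}

\begin{proof}
Near a point of $H\cap Z_\omega$, the smooth hypersurfaces $H$ and $Z(q)$ coincide. Since $H$ is connected and analytic, $q$ vanishes on all of $H$. It follows that $H$ and $Z(q)$ coincide near every point of $H\cap Z^\circ$, and so $H\cap Z^\circ\subseteq Z_\omega$.

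Each $z\in Z^\circ\cap\Omega$ lies in exactly one $Z_\omega$, and in exactly one product of subcells for that $\omega$. Therefore it lies on exactly one sheet. Also, each $Q_H$ either contains $\Omega$ or is disjoint from it.

Let $g$ be the XOR of $\ind[q>0]$ with all the comparisons in the formula. It is locally constant on $\Omega\setminus Z(q)$, because all sheets lie in $Z(q)$. Across a point of $Z^\circ$, the term $\ind[q>0]$ and exactly one other term change. So $g$ extends to a locally constant function on $\Omega\setminus E$. This set is connected by (F5), and hence $g$ is constant.
\end{proof}

\subsection{The protocol: proof of Theorem~\ref{thm:struct3}}

Let $\gamma>0$ be a small constant and $C$ a large one.

\begin{description}
\item[Step-1] Within distance $2^{-n}$ of $x_i$, player $i$ chooses a cube $K_i$ of side $\gamma2^{-n}$. She chooses it at distance at least $\gamma2^{-n}$ from the complement of her cells.
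\item[Step-2] She picks $y_i$ uniformly from $K_i$ and announces the piece containing it. This determines $\Omega$.
\item[Step-3] For each sheet $H$ with $\Omega\subseteq Q_H$, the players truncate the numbers $u_i(y_i)$ to $Cn$ binary places. They compare the sum with $c_H$ by Proposition~\ref{pro:sum}, with error a sufficiently small constant.
\item[Step-4] They output the value of the formula in Claim~\ref{cl:parity}.
\end{description}

Step-1 is possible for the following reason. The complement of the cells lies in the zero set of a fixed nonzero polynomial $f$. Take a maximum point of $|f|$ on the cube of radius $2^{-n-1}$ around $x_i$. After rescaling to the unit cube, equivalence of norms on polynomials of bounded degree bounds the gradient of $f$ by a constant times this maximum. So $f$ has no zero within distance $3\gamma2^{-n}$ of that point.

Almost surely $y$ lies in a product of pieces, $q(y)\ne0$, and $\ind[q(y)>0]$ is the generic value at $x$. It remains to control the precision in Step-3.

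By (F3), any fixed continuous semialgebraic function on $Q_i$ is bounded by $2^{O(n)}$ on $K_i$. In particular this holds for a Nash diffeomorphism from $Q_i$ to $\R^{d_i}$. In those coordinates, the coefficients of $\omega_i$ grow at most polynomially, again by (F3). Integrating along a segment from the origin gives $|u_i|\le2^{O(n)}$ on $K_i$. The truncated numbers therefore have $O(n)$ bits, and Step-3 costs $O(\log n)$.

Next apply (F3) to the reciprocal of a nonzero coefficient of $\omega_1$. It shows that on $K_1$, the function $u_1$ is monotone in one coordinate, with derivative at least $2^{-O(n)}$ in absolute value. Conditioning on all other coordinates gives
\[
\Pr\big[\,|U_H(y)-c_H|\le(k+1)2^{-Cn}\big]\le2^{O(n)-Cn},
\]
where the constant in $O(n)$ does not depend on $C$. For large $C$, with probability $1-o(1)$ truncation changes none of the finitely many comparisons. The protocol is therefore correct with probability at least $2/3$. \qed

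\section{Conclusion and Discussion}

We have classified {\sc Geometric Disj} and {\sc Polynomial Sign} up to constant factors. In both problems, whenever a sublinear protocol exists, a constant number of comparisons of sums already gives an optimal one. Case (II) of Claim~\ref{cl:normal} occurs only with exactly three active players. At any other non-additive regular point, the linear lower bound is already visible in a partition of the players into two groups.

The easy case extends to unions of $d$ objects, the setting of~\cite{BCGMP}. Suppose that $S$ is additive, and that each of two players holds $d$ objects from a universe of $N$ objects in general position. For each comparison in Theorem~\ref{thm:struct2}, the players announce the order of their own values and merge the two sorted lists. This decides all $d^2$ pairs with $O(d\log(2d)\log\log N)$ bits.

The classification has limits. For $k\ge3$, the lower bounds hold for every semialgebraic set, but we have proved the logarithmic upper bound only for the sign of a polynomial, and hence for Boolean combinations of additive signs.

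\begin{ques}
For $k\ge3$, does every additive semialgebraic set satisfy $R_n(S)=O(\log n)$?
\end{ques}

Apart from Corollary~\ref{cor:main}(1), we have also assumed general position. Exact incidence problems are sensitive to number theory~\cite{GHRS}, and our results do not classify them. Nor do they determine how the cost grows with the dimension or the degree.

\appendix

\section{Facts from real algebraic geometry}\label{app:facts}

Facts (F1), (F3) and (F5) are standard; see \cite[Chapters~2 and~9]{BCR}.

\begin{description}
\item[(F1)] Semialgebraic sets have finite Nash stratifications. The fibres of a semialgebraic family have boundedly many components. For a nonzero polynomial $P(x,\tau)$ with $x\in\R^d$, there are finitely many disjoint open semialgebraic cells with dense union, each Nash diffeomorphic to $\R^d$, over which the real roots of $P(x,\cdot)$ are finitely many Nash functions with disjoint graphs.

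\item[(F2)] (Hardt triviality; \cite[Chapter~9]{vdD}.) In an o-minimal expansion of the real field, in particular for semialgebraic sets, let $f:X\to\R^e$ be continuous and definable. Then $\R^e$ has a finite definable partition such that, over each part $T$, the map $f$ is definably homeomorphic to a projection $T\times F\to T$. Definable sets have finitely many components, and these are definable.

\item[(F3)] A semialgebraic function of $R$ is $O(R^C)$ for some $C$ as $R\to\infty$. Consequently, a continuous semialgebraic function on an open semialgebraic set $Q$ is bounded by $R^{O(1)}$ on the compact set $\{x\in Q:\|x\|\le R,\ \operatorname{dist}(x,Q^c)\ge1/R\}$.

\item[(F4)] (Speissegger~\cite{Spe}.) There is an o-minimal expansion of the real field in which the following functions are definable: all $C^1$ functions on connected open semialgebraic sets whose partial derivatives are $C^1$ and semialgebraic.

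\item[(F5)] A connected open subset of a Nash manifold remains connected after removing a closed semialgebraic set of codimension at least two.
\end{description}

\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}

\paragraph{Exact inputs.} After clearing denominators, $p(x)$ is an integer with $O(n)$ bits. The players test whether it is zero by broadcasting their numerators modulo a random prime with $O(\log n)$ bits. If it is nonzero, then $|p(x)|\ge2^{-O(n)}$. Since $\|\nabla p\|\le2^{O(n)}$ near $x$, the promise holds at precision $O(n)$, and Theorem~\ref{thm:many} applies. The lower bound in Section~\ref{sec:red} uses only multiples of $2^{-n}$.

\paragraph{Translates and segments.} The translates $K+x$ and $K+y$ intersect exactly when $x-y\in K-K$. Both players are active at every regular point. If $K$ is a polytope, the boundary is locally linear there, so $S$ is additive.

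Conversely, suppose that the boundary is locally $u(x)=v(y)$. Fix $x$ and vary $y$ along the boundary. The normal to $K-K$ at $x-y$ stays parallel to $\nabla u(x)$. So the normal is locally constant on each top-dimensional stratum of $\partial(K-K)$. This boundary therefore lies in finitely many hyperplanes, and $K-K$ is a polytope. Its Minkowski summand $K$ is then a polytope too.

For segments, let an endpoint $(x_1,x_2)$ of Alice's segment touch the interior of Bob's segment transversally. If Bob's line has slope $a$ and intercept $b$, the boundary is locally $x_2=ax_1+b$. The direction $(-a,1)$ of Alice's gradient varies with Bob's input, so the boundary is not additive.

\paragraph{Three numbers.} The equation $xy+yz+zx=1$ is equivalent to
\[
\arctan x+\arctan y+\arctan z=\pm\pi/2,
\]
so it is additive and not decoupled. If a surface $z=\psi(x,y)$ is additive at a point where all three players are active, then $\psi_x/\psi_y$ is locally a function of $x$ times a function of $y$. For $\psi=x^2+xy+y^2$ we have
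\[
\partial_x\partial_y\log|\psi_x/\psi_y|=\frac{2}{(x+2y)^2}-\frac{2}{(2x+y)^2}\not\equiv0,
\]
so this surface is not additive. If two players are merged, the remaining player holds a single number. Wherever she is active, the boundary expresses that number as a function of the other side's input. Every regular point is then additive, and Theorem~\ref{thm:two} gives $O(\log n)$.

\begin{thebibliography}{99}\small

\bibitem{Abelson} H. Abelson. Lower bounds on information transfer in distributed computations. \emph{J. ACM}, 1980.

\bibitem{ACHS} M. Ahmed, T.-M. Cheung, H. Hatami and K. Sareen. Communication complexity and discrepancy of halfplanes. \emph{SoCG}, 2024.

\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran. Zarankiewicz's problem for semilinear hypergraphs. \emph{Forum Math. Sigma}, 2021.

\bibitem{BCGMP} A. Bhattacharya, S. Chakraborty, A. Ghosh, G. Mishra and M. Paraashar. Disjointness through the lens of Vapnik--Chervonenkis dimension: sparsity and beyond. \emph{RANDOM}, 2020.

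\bibitem{BDHLM} M. Blanc, P. Dwivedi, M. R. D. Hansen, N. Limaye and M. Mahajan. Tight lower bounds for algebraic communication and applications. arXiv:2609.17082, 2026.

\bibitem{BB38} W. Blaschke and G. Bol. \emph{Geometrie der Gewebe}. Springer, 1938.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BW16} M. Braverman and O. Weinstein. A discrepancy lower bound for information complexity. \emph{Algorithmica}, 2016.

\bibitem{Christ} M. Christ. On trilinear oscillatory integral inequalities and related topics. arXiv:2007.12753, 2020.

\bibitem{CLTT} M. Christ, X. Li, T. Tao and C. Thiele. On multilinear oscillatory integrals, nonsingular and singular. \emph{Duke Math. J.}, 2005.

\bibitem{DKW} J. Draisma, E. Kushilevitz and E. Weinreb. Partition arguments in multiparty communication complexity. \emph{Theoret. Comput. Sci.}, 2011.

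\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{ER} G. Elekes and L. R\'onyai. A combinatorial problem on polynomials and rational functions. \emph{J. Combin. Theory Ser. A}, 2000.

\bibitem{ES} G. Elekes and E. Szab\'o. How to find groups? (and how to use them in Erd\H{o}s geometry?) \emph{Combinatorica}, 2012.

\bibitem{GHRS} M. G\"o\"os, N. Harms, F. K. Richter and A. Sofronova. No constant-cost protocol for point--line incidence. arXiv:2604.03805, 2026.

\bibitem{Grigoriev} D. Grigoriev. Probabilistic communication complexity over the reals. \emph{Comput. Complexity}, 2008.

\bibitem{HZ24} N. Harms and V. Zamaraev. Randomized communication and implicit representations for matrices and graphs of small sign-rank. \emph{SODA}, 2024.

\bibitem{HW07} J. H{\aa}stad and A. Wigderson. The randomized communication complexity of set disjointness. \emph{Theory of Computing}, 2007.

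\bibitem{HHL} H. Hatami, K. Hosseini and S. Lovett. Sign rank vs discrepancy. \emph{CCC}, 2020.

\bibitem{Leontief} W. Leontief. Introduction to a theory of the internal structure of functional relationships. \emph{Econometrica}, 1947.

\bibitem{Nisan93} N. Nisan. The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, 1993.

\bibitem{Spe} P. Speissegger. The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.}, 1999.

\bibitem{Viola15} E. Viola. The communication complexity of addition. \emph{Combinatorica}, 2015.

\bibitem{Yao79} A. C.-C. Yao. Some complexity questions related to distributive computing. \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
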